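# Observability of stochastic wave equations with first-order noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove boundary observability for stochastic wave equations whose noise depends on the velocity and the gradient of the solution. The lower-order coefficients are random, merely measurable, and of arbitrary size. The estimate also recovers the noise intensity, except on a final time interval, without a terminal measurement. The proof rests on a Carleman estimate in which the Itô term carries the factor $\lambda^{3/4}$ instead of the usual $\lambda$. We show that the exponent $3/4$ and our time thresholds are optimal.

## 1. Introduction

### 1.1 Setting

Let $G\subset\mathbb R^n$ be a bounded domain with $C^2$ boundary $\Gamma$ and outer normal $\nu$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(G)$. Let $h=(h^{ij})\in C^1(\overline G)$ be symmetric and positive definite, and put $Lu=\sum(h^{ij}u_{x_i})_{x_j}$.

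Gradients, lengths, inner products $\langle\cdot,\cdot\rangle$ and Hessians refer to the metric $h^{-1}$. Thus $\nabla u=(\sum_jh^{ij}u_{x_j})_i$, $|\nabla u|^2=\sum h^{ij}u_{x_i}u_{x_j}$, $L=\operatorname{div}\nabla$, and
$$2\nabla^2d(\nabla u,\nabla u)=2\big\langle\nabla u,\nabla\langle\nabla d,\nabla u\rangle\big\rangle-\big\langle\nabla d,\nabla|\nabla u|^2\big\rangle .$$
The divergence and the dot product are Euclidean.

We assume that there is $d\in C^2(\overline G)$ with
$$\nabla^2d(\xi,\xi)\ge2|\xi|^2\quad\text{and}\quad\nabla d\neq0\qquad\text{on }\overline G. \tag{1.1}$$
Up to scaling, this is Condition 1.1 of [2]. Put
$$\Gamma_0=\{x\in\Gamma:\nabla d\cdot\nu>0\},\qquad\Sigma_0=(0,T)\times\Gamma_0,\qquad T_*=(\max d-\min d)^{1/2}.$$
The *Euclidean case* is $L=\Delta$ and $d=|x-x_0|^2$ with $x_0\notin\overline G$. There $T_*=\sqrt{R_1^2-R_0^2}$, where $R_0$ and $R_1$ are the minimum and maximum of $|x-x_0|$ on $\overline G$.

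Let $W$ be a Brownian motion on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. We consider
$$dy_t-Ly\,dt=F\,dt+H\,dW\ \text{ in }(0,T)\times G,\qquad y=0\ \text{ on }(0,T)\times\Gamma. \tag{1.2}$$
We always assume that $F,H\in L^2_{\mathcal F}(0,T;L^2(G))$ and that the initial data lie in $L^2(\Omega,\mathcal F_0;H^1_0\times L^2)$. Then $(y,y_t)\in L^2(\Omega;C([0,T];H_0^1\times L^2))$. We use the hidden regularity estimate ([1, Prop. 1.1], [2, Prop. 2.1])
$$\mathbb E\int_{\Sigma_0}|\partial_\nu y|^2\le C\,\mathbb E\Big[\|\nabla y(0)\|^2+\|y_t(0)\|^2+\int_0^T\big(\|F\|^2+\|H\|^2\big)dt\Big]. \tag{1.3}$$

The main example is the linear equation with adapted coefficients:
$$F=a_1y_t+\langle a_2,\nabla y\rangle+a_3y+f,\qquad H=b_1y_t+\langle b_2,\nabla y\rangle+a_4y+g. \tag{1.4}$$
For a coefficient $V$, we write $\|V\|_p$ for its norm in $L^\infty(\Omega\times(0,T);L^p(G))$.

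### 1.2 Previous results

Zhang [1] treated (1.4) in the Euclidean case with $b_1=b_2=0$. He bounded the final energy by $\partial_\nu y|_{\Sigma_0}$, $f$ and $g$, under a restrictive condition on $T$.

The best boundary estimate I know of is due to Lü [2, Theorem 1.1]. It also requires $b_1=b_2=0$. Under (1.1) and a further condition on $d$ and $T$, it bounds the initial energy by the same data, with constant
$$\exp\Big(C\big(1+\|a_1\|_\infty^2+\|a_2\|_\infty^2+\|a_3\|_p^{1/(3/2-n/p)}+\|a_4\|_\infty^2\big)\Big).$$
Lü notes that $T>2R_1$ suffices in the Euclidean case.

Internal observability is studied in [2, 4]. Lü and Zhang [3] proved uniqueness of $g$ and the initial data from the boundary data together with the terminal displacement $y(T)$. In these works, and in the recent Carleman estimate of [5], the noise contains no derivatives of $y$.

The obstruction to first-order noise is the Itô term. In the Carleman estimates of [1, 2] it has size $\lambda\theta^2H^2$, while the left side controls only $\lambda\theta^2(y_t^2+|\nabla y|^2)$. Increasing $\lambda$ therefore does not absorb $b_1$ or $b_2$.

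Liao and Lü [6] recently allowed a term $b_1y_t\,dW$ in *local* unique continuation. They require either a weight that increases in time, or smallness of $b_1$ relative to the pseudoconvexity of the weight [6, Assumption 2.2].

### 1.3 New results

**Theorem 1 (observability).** *Assume (1.1). Let $T>2T_*$ and $0\le t_0<T-T_*$. Let $p,q\in[n,\infty]$ with $p,q>2$. Suppose that $y$ solves (1.2) and that, almost surely,*
$$\begin{aligned}|F|&\le a(|y_t|+|\nabla y|)+|Vy|+|f|&&\text{a.e. in }(0,T)\times G,\\ |H|&\le b(|y_t|+|\nabla y|)+|Uy|+|g|&&\text{a.e. in }(t_0,T)\times G,\end{aligned} \tag{1.5}$$
*where $a,b\ge0$ are constants and*
$$K:=1+a^2+\|V\|_p^{1/(3/2-n/p)}+b^8+\|U\|_q^{1/(9/8-n/q)}<\infty .$$
*Then*
$$\begin{aligned}&\sup_{0\le t\le T}\mathbb E\big(\|\nabla y(t)\|^2+\|y_t(t)\|^2\big)+\mathbb E\int_0^T\|H\|^2dt\\&\qquad\le e^{CK}\,\mathbb E\Big[\int_{\Sigma_0}|\partial_\nu y|^2+\int_0^T\|f\|^2dt+\int_{t_0}^T\|g\|^2dt\Big],\end{aligned} \tag{1.6}$$
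*where $C$ depends only on $G,h,d,T,t_0,p,q$.*

The condition $p,q>2$ matters only for $n\le2$, where it ensures $Vy,Uy\in L^2(G)$. For equation (1.4), the theorem compares with [2] as follows.

| | Lü [2] | Theorem 1 |
|---|---|---|
| First-order noise $b_1,b_2$ | zero | any bounded adapted coefficients |
| Integrability of $a_4$ in $x$ | $L^\infty$ | $L^q$ with $q\ge n$, $q>2$ |
| Power of $\lVert a_4\rVert_\infty$ in the exponent | $2$ | $8/9$ |
| Time, Euclidean case | $T>2R_1$ | $T>2\sqrt{R_1^2-R_0^2}$ |
| $g$ on $(0,t_0)$ | part of the data | bounded by the data |

The last row follows from $g=H-b_1y_t-\langle b_2,\nabla y\rangle-a_4y$. Since (1.5) consists of inequalities, the theorem also applies to the difference of two solutions of a semilinear equation whose drift and diffusion are both uniformly Lipschitz in $(y,y_t,\nabla y)$.

The main tool is the following estimate. For $c\in(0,1)$ and $t_0\in(0,T)$, put
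$$\ell=\lambda\big(d(x)-c(t-t_0)^2\big),\qquad\theta=e^\ell,$$
$$\mathcal E[y](t)=\int_G\theta^2\big(y_t^2+|\nabla y|^2+\lambda^2y^2\big)dx,\qquad\mathcal B[y](t)=\lambda\int_{\Gamma_0}\theta^2|\partial_\nu y|^2d\Gamma .$$

**Theorem 2 (Carleman estimate).** *Assume (1.1), and let $0<t_0<T$ and $0<c<1$. There are $C,\lambda_0>0$ such that, for $\lambda\ge\lambda_0$, every solution of (1.2) with $(y,y_t)=0$ at $t=0$ and at $t=T$ satisfies*
$$\lambda\,\mathbb E\int_0^T\mathcal E[y]\,dt\le C\,\mathbb E\Big[\int_0^T\big(\|\theta F\|^2+\mathcal B[y]\big)dt+\lambda^{3/4}\int_{t_0}^T\|\theta H\|^2dt\Big]. \tag{1.7}$$

**Theorem 3 (sharpness).** *Let $n\ge2$ and $L=\Delta$.*

1. *For every choice of $G,d,T,t_0,c$ as in Theorem 2, that theorem becomes false if $\lambda^{3/4}$ is replaced by a function that is $o(\lambda^{3/4})$.*
2. *Let $G=\{R_0<|x|<R_1\}$ and $d=|x|^2$. If $T<2T_*$, or if $T-T_*<t_0<T$, then (1.6) fails for every $C$, even when $a=b=0$ and $U=V=0$.*

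I do not claim that the noise exponents in $K$ are optimal.

**Method.** We split $y$ into orthogonal martingale increments. Each increment starts at some time $s$, feels the noise for a time at most $1/\lambda$, and afterwards solves a wave equation without noise. For that increment we multiply the Carleman inequality by $1-e^{-\mu(t-s)}$, with $\mu=\lambda^{3/4}$. This removes the initial term of size $\lambda$. A second multiplier shows that the resulting error has a favourable sign, up to terms of size $\mu$.

These two steps, in Sections 3 and 4, are the new ingredients. Section 2 is a variant of the classical multiplier computation [1, Theorem 2.1]. The favourable sign of the Itô term where the weight increases was exploited in [3, 6]. Section 5 follows the cut-off and energy scheme of [2, 7]. The threshold $2T_*$ is familiar from deterministic Carleman estimates; see [8].

## 2. A differential inequality

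In Sections 2–4, $\lambda\ge1$, and all constants, including those in $O(\cdot)$, depend only on $G,h,d,T,t_0,c$.

Let $E$ be the span of finitely many Dirichlet eigenfunctions of $L$. Then $E\subset H^2\cap H_0^1$, which justifies the integrations by parts below. No constant depends on $E$.

Let $u$ be an $E$-valued $H^2$ function on a subinterval of $[0,T]$. Put $F=u_{tt}-Lu$ and $v=\theta u$, and define
$$k=-\ell_t=2c\lambda(t-t_0),\qquad Q=k^2-|\nabla\ell|^2,\qquad Xv=\langle\nabla\ell,\nabla v\rangle,$$
$$Sv=v_{tt}-Lv+Qv,\qquad Mv=kv_t+Xv .$$
A direct computation gives
$$Sv+2Mv=\phi,\qquad\text{where }\ \phi:=\theta F-(k'+L\ell)v. \tag{2.1}$$

We use the following functions of time:
$$m=\|v\|^2,\qquad e=\|v_t\|^2+\|\nabla v\|^2+\lambda^2m,$$
$$N=\|v_t\|^2+\|\nabla v\|^2+(Qv,v),\qquad J=kN+2(Xv,v_t).$$
Since $k$, $k'$, $\nabla\ell$ and $L\ell$ are $O(\lambda)$,
$$C^{-1}e\le\mathcal E[u]\le Ce,\qquad|N|\le Ce,\qquad\|\phi\|^2\le2\|\theta F\|^2+Ce. \tag{2.2}$$

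**Lemma 4.** *There are $c_1>0$ and $\sigma\in C^1([0,T]\times\overline G)$, independent of $\lambda$ and $u$, such that for large $\lambda$ the function $I=J+\lambda(v_t,\sigma v)$ satisfies*
$$I'+c_1\lambda e\le C\big(\|\theta F\|^2+\mathcal B[u]\big). \tag{2.3}$$

*Proof.* **Step 1: multiplier identities.** Put $\Lambda=|\nabla v|^2-v_t^2+Qv^2$. We have
$$2(Sv,v_t)=N'-2kk'm. \tag{2.4}$$
Since $k'=2c\lambda$, it follows that
$$2(Sv,kv_t)=(kN)'-2c\lambda\int_G\big(\Lambda+2v_t^2+2k^2v^2\big).$$

Let $B=\int_\Gamma(\nabla\ell\cdot\nu)|\nabla v|^2$. Because $v=0$ on $\Gamma$, we have $B\le C\mathcal B[u]$, and integration by parts gives
$$\begin{aligned}2(v_{tt},Xv)&=2(v_t,Xv)'+\int_G(L\ell)v_t^2,\\-2(Lv,Xv)&=\int_G\big[2\nabla^2\ell(\nabla v,\nabla v)-(L\ell)|\nabla v|^2\big]-B,\\2(Qv,Xv)&=\int_G\big[2\nabla^2\ell(\nabla\ell,\nabla\ell)-(L\ell)Q\big]v^2 .\end{aligned}$$
Adding these identities and using (1.1), we obtain
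$$2(Sv,Mv)\ge J'-B+\lambda\int_G\big[4\mathcal R-(Ld+2c)\Lambda\big], \tag{2.5}$$
where
$$\mathcal R=|\nabla v|^2+|\nabla\ell|^2v^2-c\,(v_t^2+k^2v^2).$$

**Step 2: a pointwise inequality.** The continuous function $r=k^2/|\nabla\ell|^2$ does not depend on $\lambda$. Let $\eta=(1-c)/16$. Choose a continuous function $\gamma(t,x)\in[-1,1]$ with $\gamma=-1$ where $r\le1+\eta$, and $\gamma=1$ where $r\ge1+2\eta$.

With $\mathcal R_1=|\nabla v|^2-v_t^2-Qv^2$, we have
$$\mathcal R_1+\gamma\Lambda=(1+\gamma)\big(|\nabla v|^2-v_t^2\big)-(1-\gamma)Qv^2 .$$
Where $\gamma<1$, we have $Q\le2\eta|\nabla\ell|^2$. Where $\gamma>-1$, we have $r>1+\eta$, and the inequality
$$k^2v_t^2=(Mv-Xv)^2\le(1+\eta)|\nabla\ell|^2|\nabla v|^2+(1+\eta^{-1})(Mv)^2$$
gives $v_t^2\le|\nabla v|^2+C\lambda^{-2}(Mv)^2$. Hence, everywhere,
$$\mathcal R_1+\gamma\Lambda\ge-4\eta|\nabla\ell|^2v^2-C\lambda^{-2}(Mv)^2 .$$

Next,
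$$4\mathcal R=2(1+c)\mathcal R_1+2(1-c)\big(v_t^2+|\nabla v|^2+k^2v^2+|\nabla\ell|^2v^2\big).$$
Combining the last two displays gives
$$4\mathcal R+2(1+c)\gamma\Lambda\ge(1-c)\big(v_t^2+|\nabla v|^2+|\nabla\ell|^2v^2\big)-C\lambda^{-2}(Mv)^2 .$$

Choose $\sigma\in C^1$ uniformly close to the continuous function $Ld+2c+2(1+c)\gamma$. Since $|\nabla\ell|\ge\lambda/C$, there is $c_0>0$ with
$$4\mathcal R+(\sigma-Ld-2c)\Lambda\ge c_0\big(v_t^2+|\nabla v|^2+\lambda^2v^2\big)-C\lambda^{-2}(Mv)^2. \tag{2.6}$$

**Step 3: conclusion.** Integration by parts gives
$$\lambda(Sv,\sigma v)=\lambda(v_t,\sigma v)'+\lambda\int_G\sigma\Lambda+O(e).$$
Adding this to (2.5) and using (2.6),
$$(Sv,2Mv+\lambda\sigma v)\ge I'-B+(c_0\lambda-C)e-C\lambda^{-1}\|Mv\|^2 .$$
Since $Sv=\phi-2Mv$, the left side is at most $-\|Mv\|^2+C\|\phi\|^2+Ce$. For large $\lambda$, (2.3) follows from (2.2). ∎

## 3. An improved initial term

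Integrating (2.3) over $(s,T)$ produces an initial term of size $\lambda\,\mathcal E[u](s)$. The next proposition gains a factor $\lambda^{1/4}$.

**Proposition 5.** *For large $\lambda$, every $s\in[0,T)$, and every $u\in H^2(s,T;E)$ with $u(T)=u_t(T)=0$,*
$$\lambda\int_s^T\mathcal E[u]\,dt\le C\lambda^{3/4}\,\mathcal E[u](s)+C\int_s^T\big(\|\theta(u_{tt}-Lu)\|^2+\mathcal B[u]\big)dt. \tag{3.1}$$
*The constants do not depend on $s$.*

*Proof.* Unmarked integrals are over $(s,T)$. Put
$$\mu=\lambda^{3/4},\qquad\rho(t)=\exp(-\mu(t-s)),$$
$$P=\int\rho\Big(\big\|v_t-\tfrac\mu2v\big\|^2+k^2m\Big),\qquad Z=\mu\,e(s)+\mu\int e+\int\big(\|\theta F\|^2+\mathcal B[u]\big).$$
By (2.2), $\int\|\phi\|^2\le CZ$. We shall prove that
$$\lambda\int e\le CZ. \tag{3.2}$$
Since $\mu/\lambda\to0$, the term $\mu\int e$ in $Z$ can then be absorbed, and (3.1) follows.

**Step 1: the weighted inequality.** Multiply (2.3) by $1-\rho\ge0$ and integrate. There are no endpoint terms, because $\rho(s)=1$ and $I(T)=0$. Since $(1-\rho)'=\mu\rho$ and $I=J+O(e)$, we get
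$$c_1\lambda\int(1-\rho)e\le\mu\int\rho J+CZ. \tag{3.3}$$

**Step 2: the sign of $\int\rho J$.** Take the inner product of (2.1) with $v_t$ and with $v$. Using (2.4) and $2(Xv,v)=-((L\ell)v,v)$, we find
$$(\phi,v_t)=\tfrac12N'+2k\|v_t\|^2+2(Xv,v_t)+O(\lambda^2m), \tag{3.4}$$
$$(\phi,v)=\tfrac12m''+km'+N-2\|v_t\|^2+O(\lambda m). \tag{3.5}$$
Let $\kappa=k-\mu/2$, which is $O(\lambda)$. Adding $\kappa$ times (3.5) to (3.4) gives
$$(\phi,v_t+\kappa v)=J+\tfrac12(N'-\mu N)+\mu\|v_t\|^2+\kappa\big(\tfrac12m''+km'\big)+O(e). \tag{3.6}$$

We multiply (3.6) by $\rho$ and integrate, using three facts. First,
$$\int\rho(N'-\mu N)=-N(s)=O(e(s)).$$

Second,
$$\tfrac12(\rho\kappa)''-(\rho\kappa k)'=\rho\Big[\mu\big(k^2-\tfrac{\mu^2}4\big)-\big(2k+\tfrac\mu2\big)k'\Big],$$
and $(2k+\frac\mu2)k'=O(\lambda^2)$. Integration by parts therefore gives
$$\int\rho\kappa\big(\tfrac12m''+km'\big)=\mu\int\rho\big(k^2-\tfrac{\mu^2}4\big)m+O\Big(e(s)+\int e\Big).$$
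Here the endpoint terms at $T$ vanish, and those at $s$ are $O(\lambda|m'(s)|+\lambda^2m(s))=O(e(s))$.

Third, expanding the square in $P$ and using $\int\rho m'=\mu\int\rho m-m(s)$,
$$P=\int\rho\Big(\|v_t\|^2+\big(k^2-\tfrac{\mu^2}4\big)m\Big)+\tfrac\mu2m(s).$$

Since $\mu^2m(s)\le e(s)$, these facts yield
$$\int\rho J+\mu P=\int\rho\,(\phi,v_t+\kappa v)+O\Big(e(s)+\int e\Big).$$
Now $v_t+\kappa v=(v_t-\frac\mu2v)+kv$, so $\int\rho\|v_t+\kappa v\|^2\le2P$. The integral on the right is thus at most $\frac\mu2P+\mu^{-1}\int\|\phi\|^2$. Consequently
$$\mu\int\rho J\le-\tfrac12\mu^2P+CZ .$$
Together with (3.3), this proves
$$\lambda\int(1-\rho)e+\mu^2P\le CZ. \tag{3.7}$$

**Step 3: the initial layer.** It remains to bound $\lambda\int\rho e$. We treat the three parts of $e$ in turn.

Let $w=\rho^{1/2}v$, so that $\int\|w_t\|^2\le P$. For $t-s\le1/\mu$,
$$\rho(t)m(t)=\|w(t)\|^2\le2m(s)+2P/\mu .$$
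For $t-s\ge1/\mu$, we have $\rho\le1-\rho$. Therefore
$$\lambda^3\int\rho m\le\frac{2\lambda}{\mu}\,e(s)+\frac{2\lambda^3}{\mu^2}\,P+\lambda\int(1-\rho)e\le CZ. \tag{3.8}$$
The last inequality uses (3.7), $\lambda/\mu\le\mu$, and $\lambda^3/\mu^2=\mu^2$. This identity dictates the choice $\mu=\lambda^{3/4}$.

For the time derivative, (3.7) and (3.8) give
$$\lambda\int\rho\|v_t\|^2\le2\lambda P+\tfrac12\lambda\mu^2\int\rho m\le CZ. \tag{3.9}$$

For the gradient, (3.5) gives
$$\|\nabla v\|^2\le\|v_t\|^2+C\lambda^2m+|(\phi,v)|-\tfrac12m''-km' .$$
Multiply by $\lambda\rho$ and integrate the last two terms by parts. Using (3.8) and (3.9),
$$\lambda\int\rho\|\nabla v\|^2\le\lambda\int\rho\|v_t\|^2+C\lambda^3\int\rho m+C\int\|\phi\|^2+Ce(s)\le CZ. \tag{3.10}$$
Adding (3.7)–(3.10) proves (3.2). ∎

## 4. Proof of Theorem 2

**Reduction to finite dimensions.** Let $\Pi$ be the orthogonal projection of $L^2(G)$ onto $E$. Then $\Pi y$ solves (1.2) with sources $\Pi F,\Pi H$, and has zero Cauchy data at $0$ and $T$. Fix $\lambda$ and let $E$ exhaust the eigenfunctions. Each term of (1.7) for $\Pi y$ converges to the corresponding term for $y$; for the boundary term this follows from (1.3). We may therefore assume that $y,F,H$ take values in $E$.

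**Martingale decomposition.** Choose $t_0<t_1<\dots<t_{j_*}=T$ with $t_j-t_{j-1}\le1/\lambda$. Put
$$D_0=\mathbb E[\,\cdot\mid\mathcal F_{t_0}],\qquad D_j=\mathbb E[\,\cdot\mid\mathcal F_{t_j}]-\mathbb E[\,\cdot\mid\mathcal F_{t_{j-1}}]\quad(1\le j\le j_*).$$
These are mutually orthogonal projections whose sum is the identity on $L^2(\Omega,\mathcal F_T)$. They commute with every $\mathbb E[\,\cdot\mid\mathcal F_t]$, so they preserve adaptedness.

Let $y^j=D_jy$ and $F^j=D_jF$. Since $\theta$ is deterministic, orthogonality gives, for almost every $t$,
$$\sum_j\mathbb E\,\mathcal E[y^j]=\mathbb E\,\mathcal E[y],\qquad\sum_j\mathbb E\,\mathcal B[y^j]=\mathbb E\,\mathcal B[y],\qquad\sum_j\mathbb E\|\theta F^j\|^2=\mathbb E\|\theta F\|^2. \tag{4.1}$$

Apply $D_j$ to the integral form of (1.2). By the martingale property of the Itô integral, a continuous version of $y^j$ solves
$$dy^j_t-Ly^j\,dt=F^j\,dt+\mathbf 1_{(t_{j-1},t_j)}H\,dW, \tag{4.2}$$
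where $t_{-1}:=0$. Each $y^j$ has zero Cauchy data at $0$ and $T$. For $j\ge1$, it vanishes on $[0,t_{j-1}]$, because $y$ is adapted.

**The component $j=0$.** The quantity $I$ of Lemma 4 is a quadratic form in $(u,u_t)\in E\times E$, with coefficients that are $C^1$ in $t$. Its part quadratic in $u_t$ is $k\|\theta u_t\|^2$.

When $I'$ is expanded by the chain rule, (2.3) becomes an algebraic inequality. It holds for all values of $(u,u_t,F)\in E^3$, since any such triple is attained by a smooth $u$. Itô's formula for $y^0$ therefore gives
$$\frac d{dt}\mathbb EI+c_1\lambda\,\mathbb Ee\le C\,\mathbb E\big(\|\theta F^0\|^2+\mathcal B[y^0]\big)+k\,\mathbf 1_{(0,t_0)}\,\mathbb E\|\theta H\|^2 .$$
We have $k\le0$ on $(0,t_0)$, and $I(0)=I(T)=0$. Hence
$$\lambda\,\mathbb E\int_0^T\mathcal E[y^0]\,dt\le C\,\mathbb E\int_0^T\big(\|\theta F^0\|^2+\mathcal B[y^0]\big)dt. \tag{4.3}$$

**The components $j\ge1$.** On $(t_{j-1},t_j)$, Itô's formula gives
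$$\begin{aligned}\frac d{dt}\mathbb E\,\mathcal E[y^j]&=-2k\,\mathbb E\,\mathcal E[y^j]+\mathbb E\int_G\theta^2\big(-4y^j_t\,Xy^j+2\lambda^2y^jy^j_t+2y^j_tF^j+H^2\big)\\&\le C\lambda\,\mathbb E\,\mathcal E[y^j]+\lambda^{-1}\mathbb E\|\theta F^j\|^2+\mathbb E\|\theta H\|^2 .\end{aligned}$$
This interval has length at most $1/\lambda$, and $\mathcal E[y^j](t_{j-1})=0$. By Gronwall's inequality,
$$\sup_{[t_{j-1},t_j]}\mathbb E\,\mathcal E[y^j]\le C\,\mathbb E\int_{t_{j-1}}^{t_j}\big(\lambda^{-1}\|\theta F^j\|^2+\|\theta H\|^2\big)dt. \tag{4.4}$$
The right side of (4.4) also bounds $\lambda\,\mathbb E\int_{t_{j-1}}^{t_j}\mathcal E[y^j]\,dt$.

If $t_j<T$, equation (4.2) has no noise on $(t_j,T)$, so $y^j\in H^2(t_j,T;E)$ almost surely. Apply Proposition 5 pathwise with $s=t_j$, take expectations, and bound the initial term by (4.4). For every $j\ge1$ we obtain
$$\lambda\,\mathbb E\int_0^T\mathcal E[y^j]\,dt\le C\,\mathbb E\int_0^T\big(\|\theta F^j\|^2+\mathcal B[y^j]\big)dt+C\lambda^{3/4}\,\mathbb E\int_{t_{j-1}}^{t_j}\|\theta H\|^2dt .$$
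Sum over $j\ge1$, add (4.3), and use (4.1). This gives (1.7). ∎

## 5. Proof of Theorem 1

Increasing $t_0$ weakens the hypothesis and decreases the integral of $g$ in (1.6). We may therefore assume $T_*<t_0<T-T_*$. We also normalize $\min d=0$, so that $\max d=T_*^2$.

Let $\mathcal D$ be the expectation on the right of (1.6), and put
$$\mathcal N(t)=\mathbb E\big(\|y_t\|^2+\|\nabla y\|^2+K^2\|y\|^2\big),\qquad\mathcal M=\sup_{[0,T]}\mathcal N+\mathbb E\int_0^T\|H\|^2dt<\infty .$$
It suffices to show that $\mathcal M\le e^{CK}\mathcal D$.

**Step 1: lower-order terms.** Let $z\in H_0^1(G)$ and $r\ge K$. The Hölder and Gagliardo–Nirenberg inequalities give
$$\|Vz\|^2\le C\|V\|_p^2\,\|\nabla z\|^{2n/p}\|z\|^{2-2n/p}\le C\|V\|_p^2\,r^{2n/p-2}\big(\|\nabla z\|^2+r^2\|z\|^2\big),$$
and likewise for $U$. Since $\|V\|_p^2\le K^{3-2n/p}$ and $\|U\|_q^2\le K^{9/4-2n/q}$,
$$\|Vz\|^2\le CK\big(\|\nabla z\|^2+r^2\|z\|^2\big),\qquad\|Uz\|^2\le CK^{1/4}\big(\|\nabla z\|^2+r^2\|z\|^2\big).$$
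Also $a^2\le K$ and $b^2\le K^{1/4}$. We use these bounds in (1.5), first with $(z,r)=(y,K)$, and then with $(z,r)=(\theta y,\lambda)$ for $\lambda\ge K$:
$$\mathbb E\|F\|^2\le CK\mathcal N+C\,\mathbb E\|f\|^2,\qquad\mathbb E\|H\|^2\le CK^{1/4}\mathcal N+C\,\mathbb E\|g\|^2, \tag{5.1}$$
$$\|\theta F\|^2\le CK\,\mathcal E[y]+C\|\theta f\|^2,\qquad\|\theta H\|^2\le CK^{1/4}\mathcal E[y]+C\|\theta g\|^2. \tag{5.2}$$
The bounds on $F$ hold on $(0,T)$, and those on $H$ hold on $(t_0,T)$.

**Step 2: energy estimates.** By Itô's formula,
$$\mathcal N'=\mathbb E\big[2K^2(y,y_t)+2(F,y_t)+\|H\|^2\big].$$
By (5.1), on all of $(0,T)$,
$$\big|\mathcal N'-\mathbb E\|H\|^2\big|\le CK\mathcal N+C\,\mathbb E\|f\|^2 .$$
The resulting lower bound on $\mathcal N'$ gives $\mathcal M\le e^{CK}(\mathcal N(T)+\mathcal D)$. This uses no hypothesis on $H$. The upper bound, together with (5.1), gives $\mathcal N(T)\le e^{CK}(\mathcal N(t)+\mathcal D)$ for $t\ge t_0$. Hence
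$$\mathcal M\le e^{C_1K}\big(\mathcal N(t)+\mathcal D\big)\qquad(t_0\le t\le T). \tag{5.3}$$

**Step 3: the Carleman estimate.** Choose $c\in(0,1)$ with $c\min(t_0,T-t_0)^2>T_*^2$. Then choose $\delta\in(0,1)$ so small that $2\delta<\min(t_0,T-t_0)$ and
$$\ell\le-2\delta\lambda\qquad\text{for }t\in[0,\delta]\cup[T-\delta,T].$$
Note that $\ell\ge-\delta\lambda$ for $t\in[t_0,t_0+\delta]$, and that $\ell\le\lambda T_*^2$ everywhere.

Let $\chi\in C_c^\infty((0,T);[0,1])$ equal $1$ on $[\delta,T-\delta]$. Then $\chi y$ solves (1.2) with sources
$$\widetilde F=\chi F+2\chi'y_t+\chi''y,\qquad\widetilde H=\chi H .$$
Apply Theorem 2 to $\chi y$ with $\lambda\ge\max(\lambda_0,K)$. On $[\delta,T-\delta]$ we use (5.2). On the two end intervals we use $\theta^2\le e^{-4\delta\lambda}$ and
$$\mathbb E\int_0^T\|\widetilde F\|^2dt\le C(K\mathcal M+\mathcal D),\qquad\mathbb E\int_0^T\|\widetilde H\|^2dt\le\mathcal M .$$
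With $Y=\mathbb E\int_\delta^{T-\delta}\mathcal E[y]\,dt$, the result is
$$\lambda Y\le C\big(K+\lambda^{3/4}K^{1/4}\big)Y+C\lambda e^{-4\delta\lambda}\mathcal M+C\lambda e^{2\lambda T_*^2}\mathcal D .$$

Take $\lambda=C_2K$. For $C_2$ large, independently of $K$, the first term on the right is absorbed. Since $Y\ge e^{-2\delta\lambda}\int_{t_0}^{t_0+\delta}\mathcal N\,dt$, averaging (5.3) over $[t_0,t_0+\delta]$ gives
$$\mathcal M\le Ce^{(C_1-2\delta C_2)K}\mathcal M+Ce^{C_1K+2(T_*^2+\delta)C_2K}\mathcal D .$$
As $K\ge1$, a sufficiently large fixed $C_2$ makes the coefficient of $\mathcal M$ on the right at most $1/2$. This proves (1.6). ∎

## 6. Proof of Theorem 3

Complex-valued examples suffice, because the estimates in question can be applied to the real and imaginary parts and then added.

We use the following construction. Let $u\in C^2([0,T];H^2\cap H_0^1)$ and $\alpha\in L^2(0,T)$ be deterministic, with $u(0)=0$. Put
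$$y(t)=\int_0^t\alpha(s)\,u(t-s)\,dW(s). \tag{6.1}$$
By the stochastic Fubini theorem, $y$ solves (1.2) with zero initial data and
$$H(t)=\alpha(t)u'(0),\qquad F(t)=\int_0^t\alpha(s)\,(u''-\Delta u)(t-s)\,dW(s).$$

### Part 1: the exponent $3/4$

Fix $x_1\in G$. Choose $\xi\perp\nabla d(x_1)$ with $|\xi|=|\nabla d(x_1)|$, and let $\zeta=-\nabla d(x_1)+i\xi$. Then $\zeta\cdot\zeta=0$. For a nonzero $\chi_0\in C_c^\infty(\mathbb R^n)$, put
$$\varphi(x)=\lambda^{n/4}\chi_0\big(\lambda^{1/2}(x-x_1)\big)\exp\big(\lambda\zeta\cdot(x-x_1)-\lambda d(x_1)\big).$$
For large $\lambda$, $\varphi$ is compactly supported in $G$. On its support,
$$\lambda\big(d(x)-d(x_1)-\nabla d(x_1)\cdot(x-x_1)\big)=O(1).$$
Moreover $e^{-\lambda\zeta\cdot x}\Delta e^{\lambda\zeta\cdot x}=\Delta+2\lambda\zeta\cdot\nabla$. Therefore
$$C^{-1}\le\|e^{\lambda d}\varphi\|\le C,\qquad\|e^{\lambda d}\Delta\varphi\|\le C\lambda^{3/2},\qquad\|e^{\lambda d}\Delta^2\varphi\|\le C\lambda^3. \tag{6.2}$$

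Let $\chi$ be a fixed smooth function that equals $1$ near $0$ and vanishes for $\tau\ge(T-t_0)/2$. Put
$$u(\tau)=\chi(\tau)\Big(\tau\varphi+\frac{\tau^3}6\Delta\varphi\Big).$$
Then $u'(0)=\varphi$, and $u''-\Delta u=-\frac{\tau^3}6\Delta^2\varphi$ on the interval near $0$ where $\chi=1$.

Fix $A\ge1$ and let $\beta=A\lambda^{3/4}$. The interval $I_\lambda=\{s:\beta\le k(s)\le2\beta\}$ lies to the right of $t_0$ and shrinks to $t_0$ as $\lambda\to\infty$. Define $y$ by (6.1) with
$$\alpha(s)=|I_\lambda|^{-1/2}e^{c\lambda(s-t_0)^2}\mathbf 1_{I_\lambda}(s).$$
For large $\lambda$, $y$ has zero Cauchy data at $0$ and $T$, and $\mathcal B[y]=0$. For $s\in I_\lambda$,
$$\alpha(s)\,\theta(s+\tau,x)=|I_\lambda|^{-1/2}e^{\lambda d(x)}e^{-k(s)\tau-c\lambda\tau^2}.$$

In what follows, $C$ is independent of $A$. By (6.2),
$$\mathbb E\int_0^T\|\theta H\|^2dt\le C .$$
The Itô isometry and (6.2) give
$$\mathbb E\int_0^T\|\theta F\|^2dt\le C\lambda^6\int_0^\infty\tau^6e^{-2\beta\tau}d\tau+o(1)\le CA^{-7}\lambda^{3/4}+o(1).$$
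The term $o(1)$, as $\lambda\to\infty$, comes from derivatives of $\chi$. They are supported away from $\tau=0$, where $e^{-2\beta\tau}$ decays faster than any power of $\lambda$.

For $0\le\tau\le1/\beta$ and $s\in I_\lambda$, we have $e^{-k(s)\tau-c\lambda\tau^2}\ge e^{-3}$ and $\|e^{\lambda d}u(\tau)\|\ge\tau(C^{-1}-CA^{-2})$. So, for large $A$,
$$\lambda^3\,\mathbb E\int_0^T\|\theta y\|^2dt\ge C^{-1}\lambda^3\beta^{-3}=C^{-1}A^{-3}\lambda^{3/4}.$$

Suppose (1.7) held with $o(\lambda^{3/4})$ in place of $\lambda^{3/4}$. Dividing by $\lambda^{3/4}$ and letting $\lambda\to\infty$, we would get $A^{-3}\le CA^{-7}$ for all large $A$. This is impossible.

### Part 2: the time thresholds

Let $0<T'<T_*=\sqrt{R_1^2-R_0^2}$. Choose a unit vector $\omega$ and a point $x_1\perp\omega$ with $|x_1|$ slightly larger than $R_0$, so that the segment $\{x_1+\tau\omega:|\tau|\le T'\}$ lies in $G$. Let $\chi_0\ne0$ be smooth and supported sufficiently close to $x_1$. Then
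$$u_j(\tau,x)=j^{-1}\chi_0(x-\tau\omega)\,e^{ij(x\cdot\omega-\tau)}$$
is compactly supported in $G$ for $|\tau|\le T'$. As $j\to\infty$, uniformly for such $\tau$,
$$\|(\partial_\tau^2-\Delta)u_j\|=O(1/j),\qquad\|\partial_\tau u_j\|\to\|\chi_0\| .$$

If $T<2T_*$, take $T'=T/2$ and $y(t)=u_j(t-T/2)$, with $f=F$ and $H=g=0$. The right side of (1.6) tends to $0$, while the left side does not.

Now suppose $T\ge2T_*$ and $T-T_*<t_0<T$. Choose $\varepsilon\in(0,t_0)$ with $T':=T-t_0+\varepsilon<T_*$. Use (6.1) with
$$\alpha=\mathbf 1_{(t_0-\varepsilon,t_0)},\qquad u(\tau)=u_j(\tau)-u_j(-\tau).$$
Only the values $0\le\tau\le T'$ enter, so $\partial_\nu y=0$. Since $H=0$ on $(t_0,T)$, we may take $g=0$ and $f=F$. The right side of (1.6) is then $O(j^{-2})$, whereas
$$\mathbb E\int_0^T\|H\|^2dt\to4\varepsilon\|\chi_0\|^2>0 .$$
So (1.6) fails in this case too. ∎
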